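# Pair Binding on Repulsive Hubbard Rings from Weak to Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous upper and lower bounds are derived for the pair-binding energy of the repulsive Hubbard ring of $L$ sites. Two holes bind at half filling throughout the range $C/\ln L\le U\le cL$, where $C$ and $c$ are absolute constants. For every $U>0$, binding survives up to a nonzero hole density. At low doping its strength lies asymptotically between $\pi v/2L$ and $\pi v/L$, with $v$ the spinon velocity. This excludes a conjectured logarithmic enhancement.

---

Whether repulsion alone can bind two carriers on a cluster has been debated since the effect was proposed as the origin of superconductivity in doped C$_{60}$ [1]. The question is hard because the binding energy is a small second difference of extensive energies. Tokuyasu, Kamal and Murthy [2] approached it with a two-loop momentum-shell renormalization group (RG), which tracks exact results for small rings and the truncated tetrahedron up to moderate $U$. Their scheme has no error bound, and it must stop when the running couplings reach the energy denominators. Later RG, Monte Carlo and density-matrix studies of fullerenes [3] are also numerical.

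More is known for rings. Fye, Martins and Scalettar [4] found binding by solving the Bethe equations numerically. Chakravarty and Kivelson [5] went to 1024 sites, reported binding for $L=4n$ but not for $L=4n+2$, and conjectured a binding energy of order $(\ln L)^{1/2}/L$. Amico *et al.* [6] found numerically that $4n+2$ rings also bind above a threshold in $U$. The rigorous result in this line of work is negative: there is no binding at $U=\infty$ [7]. We know of no proof of binding on long rings.

Here we supply one, and determine the binding energy within a factor of two at low doping. The proof covers couplings from order $1/\ln L$ to $\infty$, far outside the range of the RG, and it covers a positive density of holes. The finite-size energies of Bethe states that enter are known at a heuristic level [8]. We add error bounds uniform in coupling and doping, and a comparison that makes it unnecessary to identify the true ground states. The existence argument adapts the continuation method of Refs. [9,10]. Related rigorous work on spin chains is in Ref. [11].

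The quantity of interest is

$$U^*(N)=E(N+1)-2E(N)+E(N-1), \tag{1}$$

where $E(N)$ is the $N$-electron ground-state energy of the periodic ring

$$H=-\sum_{j,\sigma}(c^\dagger_{j+1,\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_j n_{j\uparrow}n_{j\downarrow}. \tag{2}$$

Binding means $U^*<0$. The half-filled case of Ref. [2] is $N=L-1$.

Put $g=4/U$, $N=L-h$ with $h\ge0$, and $\delta=(h+1)/L$. We assume throughout that

$$\delta\le e^{-C_0(1+g)}. \tag{3}$$

The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_0$ is a large absolute constant fixed last. Both $A\lesssim B$ and $A=O_g(B)$ mean $|A|\le Ce^{Cg}B$. Brackets $\langle\cdot\rangle$ denote an average over an angle.

Our method compares the ring with twisted rings. By spin symmetry we may take $N_\downarrow=M=\lfloor N/2\rfloor$. Let $S=N/2-M$, and let $H_{b,d}$ be (2) with boundary phases

$$\phi_\uparrow=\pi(N_\uparrow-1)+2\pi b,\qquad \phi_\downarrow=\pi(N_\downarrow-1)+2\pi(b+d).$$

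The periodic ring corresponds to

$$(b,d)=(\tfrac12,0),\ (0,\tfrac12),\ (0,0),\ (-\tfrac12,\tfrac12)\quad\text{for } N\equiv0,1,2,3 \pmod 4. \tag{4}$$

Order the up-spin operators before the down-spin ones, each by site. In this basis every hopping amplitude of $H_{0,0}$ is $-1$. By the Perron–Frobenius theorem its ground state is unique and positive, so its energy is analytic in $U$. Replacing a wave function by its modulus shows that no other twist has lower energy.

Let $\theta_n(x)=2\arctan(x/n)$, $a_n=\theta_n'/2\pi$ and $x_j=g\sin k_j$. Define

$$Y(k)=\frac{Lk}{2\pi}+\sum_{\alpha=1}^M\frac{\theta_1(g\sin k-\Lambda_\alpha)}{2\pi},\qquad
Z(\lambda)=\sum_{j=1}^N\frac{\theta_1(\lambda-x_j)}{2\pi}-\sum_{\beta=1}^M\frac{\theta_2(\lambda-\Lambda_\beta)}{2\pi}.$$

The twisted Lieb–Wu equations with consecutive quantum numbers are

$$Y(k_j)=j-\tfrac{N+1}{2}+b,\qquad Z(\Lambda_\alpha)=\alpha-\tfrac{M+1}{2}+d. \tag{5}$$

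We use two published facts.

(i) A real solution with distinct $e^{ik_j}$ and distinct $\Lambda_\alpha$ defines a Bethe vector $\Psi$, possibly zero, with $H_{b,d}\Psi=\mathcal E\Psi$ and $\mathcal E=-2\sum_{j\le N}\cos k_j$ [12]. Its components are analytic in $(g,k,\Lambda)$, including at $g=0$. There $\Psi=\det[e^{ik_jX_l}]\,\Phi(y)$ [13], where $X_l$ are the ordered electron positions, $y$ lists the places of the down spins among them, and $\Phi$ is the Heisenberg Bethe vector.

(ii) At $g=0$, $\|\Phi\|^2$ is a nonzero multiple of the determinant of the Gaudin matrix $Z'(\Lambda_\alpha)\delta_{\alpha\beta}+a_2(\Lambda_\alpha-\Lambda_\beta)$ [14].

We shall construct eigenvalues $\mathcal E_{b,d}(N)$ and show that $\mathcal E_{0,0}$ is the ground-state energy of $H_{0,0}$. It follows that

$$\mathcal E_{0,0}(N)\le E(N)\le \mathcal E_{b,d}(N)\quad\text{with $(b,d)$ as in (4)}. \tag{6}$$

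The gap between these bounds will prove smaller than the even–odd alternation of the energy.

The technical work begins with the spin rapidities. Let $s(x)=1/[4\cosh(\pi x/2)]$ and $R=s*a_1$, so that $a_1=s+a_2*s$ and $R=a_2-a_2*R$. The kernels $a_2$ and $R$ are even, nonnegative, and nonincreasing for $x>0$. They satisfy

$$\begin{gathered}\textstyle\int a_2\le1,\qquad \int a_2-\int_0^1a_2\le1-c,\qquad a_2(0)\le\frac1{2\pi},\\ \textstyle\int R\le\frac12,\qquad R(0)\le\frac{\ln2}{2\pi}<\frac19,\qquad R(x)\le \frac{C}{1+x^2}.\end{gathered}\tag{7}$$

For ordered roots $\Lambda_1<\dots<\Lambda_M$, define

$$n(\lambda)=\#\{\Lambda_\alpha\le\lambda\}-\tfrac M2,\qquad r(\lambda)=\sum_{j\le N}s(\lambda-x_j),\qquad m(\lambda)=\int_\lambda^\infty r,$$

$$w=n+d-Z,\qquad D=n-\tfrac N4+m+\tfrac d2 .$$

By (5), $w$ jumps from $-\frac12$ to $\frac12$ at each root. Also $w(\pm\infty)=d\mp S$. Direct substitution gives $w=D+a_2*D$, hence $D=w-R*w$. With $\Xi(x)=\int_0^xR$, this yields

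$$w=n-\tfrac M2+m-\tfrac{S-d}{2}+R*w,\qquad Z'=r-R'*w, \tag{8}$$

$$Y(k)=\frac{Lk}{2\pi}+\sum_{j\le N}\Xi(g\sin k-x_j)+(s*w)(g\sin k)-\frac d2 . \tag{9}$$

**Lemma 1.** *Let $|x_j|\le g$ and $|d|\le S$. Every ordered solution of the spin equations has $|D|,|w|\le C$. On $[\Lambda_1,\Lambda_M]$ it has $r\ge\frac13$ and $Z'\ge r/9$. Outside this interval $r\le C$.*

*Proof.* Let $K=\sup|D|$ and suppose $K\ge2$. The function $D$ decreases between roots, and $|D(\pm\infty)|\le\frac12$. After a reflection if necessary, $D(\Lambda^+)=K$ at some root $\Lambda$.

Put $F=a_2*D$. Then $|F'|\le K/\pi$, and the one-sided values of $D$ at any root are $\pm\frac12-F$. For $\lambda\in[\Lambda-1,\Lambda)$, with $\Lambda'$ the next root,

$$D(\lambda)\ge-\tfrac12-F(\Lambda')\ge K-1-K/\pi\ge0 .$$

Hence $K-\frac12=-F(\Lambda)\le(1-c)K$ by (7). This bounds $D$ and $w$. It also gives $m(\Lambda_M)\le C$. Since $r\le\frac\pi2m$, we get $r\le C$ beyond $\Lambda_M$.

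By reflection it remains to treat $\lambda\ge0$. Let $P$ and $Q$ be the suprema of $w$ and $-w$ there, and let $\eta=10^{-4}$. By (7) there is an absolute $X\ge1$ such that, for $\lambda\ge g+X$,

$$r\ge\tfrac32m,\qquad -\tfrac Q2-\eta\le R*w\le\tfrac P2+\eta,\qquad |R'*w|\le R(0)(P+Q)+\eta .$$

On $|\lambda|\le g+X$, condition (3) makes $r$ and $m$ exceed any prescribed constant. Since $D$ is bounded, there are roots in $(-1,0)$ and in $(0,1)$, and $\Lambda_M>g+X$. In particular $P,Q\ge\frac12$, and the last bound above is at most $(P+Q)/9$.

Define $\lambda_*>g+X$ by $m(\lambda_*)=(P+Q)/12$. By (8), $Z'\ge r/9$ on $[-1,\lambda_*]$. On $[0,\lambda_*]$ we therefore have $w\le\frac12$ and $-w\le\max\{\frac12,-w(\lambda_*)\}$.

For $\lambda\ge\lambda_*$, Eq. (8) gives

$$w\le\frac{P+Q}{12}+\frac P2+\eta,\qquad -w\le\frac12+\frac{P+Q}2+2\eta .$$

For the second inequality, compare $w(\lambda)$ with its value $-\frac12$ just before the next root. If there is no next root, use (8) with $n=M/2$.

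Thus $Q\le1+P+4\eta$. If $P>\frac12$, the first inequality would give $P\le\frac14+5\eta$, a contradiction. So $P=\frac12$ and $m(\lambda_*)<\frac15$. But (8) at $\Lambda_M^+$ gives $m(\Lambda_M)\ge\frac14-\eta$. Hence $\Lambda_M<\lambda_*$, and $r\ge\frac13$ on $[0,\Lambda_M]$. ∎

Next we treat the charges. Call a solution of (5) *regular* if its roots are ordered and $Y'>0$ everywhere. For such a solution, (5) also defines $h$ hole momenta $k_{N+1},\dots,k_L$. Any periodic $F$ then obeys the Riemann-sum bound

$$\Big|\sum_{j=1}^LF(k_j)-\int F\,dY\Big|\le{\rm Var}\,F . \tag{10}$$

If $F$ depends only on $\sin k$, the integral equals $L\langle F\rangle$, because $Y-Lk/2\pi$ also depends only on $\sin k$.

**Lemma 2.** *For a regular solution with $|d|\le S$, we have $Y'\ge cLe^{-\pi g}$, and the Jacobian of (5) is invertible.*

*Proof.* Equations (9) and (10) give $|Y'-L\rho|\le Cg(h+1)$, where

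$$\rho(k)=\frac1{2\pi}+g\cos k\,\langle R(g\sin k-g\sin k')\rangle_{k'}$$

is the Lieb–Wu density. By (3) it suffices to show $\rho\ge ce^{-\pi g}$. This is clear for $\cos k\ge0$.

For $\cos k<0$, put $x=g\sin k$ and

$$f(z)=(g^2-z^2)^{-1/2}=\frac1\pi\int_{|t|>g}\frac{{\rm sgn}(t)\,dt}{(t-z)\sqrt{t^2-g^2}} .$$

We have $R=\sum_{l\ge1}(-1)^{l-1}a_{2l}$ and $\langle a_l(x-g\sin k')\rangle={\rm Re}f(x+il)/\pi$. Therefore

$$\rho=\frac{\sum_{l\in\mathbb Z}(-1)^lf(x+2il)}{2\pi f(x)}=\frac{\sqrt{g^2-x^2}}{4\pi}\int_{|t|>g}\frac{dt}{\sqrt{t^2-g^2}\,\sinh(\pi|t-x|/2)} .$$

By symmetry take $x\ge0$. The range $g<t<2g-x$ alone contributes at least $c(g-x)/\sinh[\pi(g-x)]\ge ce^{-\pi g}$.

Now let $(\dot k,\dot\Lambda)$ be a null vector of the Jacobian, and put $\psi(x)=\sum_\alpha a_1(x-\Lambda_\alpha)\dot\Lambda_\alpha$. The charge equations say $Y'(k_j)\dot k_j=\psi(x_j)$. Multiply the spin equations by $\dot\Lambda_\alpha$ and sum. Since $a_2$ is a positive definite kernel,

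$$A:=\sum_\alpha Z'(\Lambda_\alpha)\dot\Lambda_\alpha^2\le\sum_{j\le N}F(k_j),\qquad F(k)=\frac{g\cos k\;\psi(g\sin k)^2}{Y'(k)} .$$

Here $\int F\,dY=0$. So (10) gives $A\lesssim\delta\,\sup(|\psi|+|\psi'|)^2$.

By Lemma 1 and $|r'|\le\frac\pi2r$, a unit interval containing $\Lambda_\alpha$ holds at most $Cr(\Lambda_\alpha)$ roots. The sum of $1/Z'(\Lambda_\alpha)$ over any unit interval is therefore bounded. Cauchy–Schwarz then gives $|\psi|^2,|\psi'|^2\le CA$. Thus $A\lesssim\delta A$, and (3) forces $A=0$. Hence $\dot\Lambda=0$ and $\dot k=0$. ∎

**Lemma 3.** *For $|b|\le\frac12$ and $0\le d\le S$ there is a regular solution whose energy $\mathcal E_{b,d}$ is an eigenvalue of $H_{b,d}$. For $b=d=0$ it is the lowest eigenvalue.*

*Proof.* We first treat $g=b=d=0$, following Ref. [9]. Consider $M$ hard-core bosons on a ring of $N$ sites, with hopping $-1$ and neighbor repulsion $2\cos\zeta$, where $0\le\zeta\le\pi/2$. Their Bethe equations are the spin equations with

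$$\theta_n(x)=2\arctan[\tanh(\zeta x/2)\cot(n\zeta/2)],$$

and their momenta are $\theta_1(\Lambda_\alpha)$. These functions are analytic in $\zeta$ and reduce to the previous ones at $\zeta=0$.

With $p=\pi/\zeta$, the Fourier transforms are $\hat a_n=\sinh[(p-n)\omega]/\sinh(p\omega)$. So $s$ is unchanged, $0\le\hat a_2\le e^{-2|\omega|}$, and $R$ is the convolution of $s$ with the kernel $a_1$ belonging to $p-1$. Both $a_2$ and $R$ remain even, nonnegative and unimodal. Also $R\le a_2\le2/(\pi x^2)$, and (7) holds uniformly in $\zeta$. The proof of Lemma 1 therefore applies unchanged.

It follows that the ordered solutions form a compact set and have positive definite Gaudin matrix, which is their Jacobian. The free-fermion solution at $\zeta=\pi/2$ thus continues analytically to $\zeta=0$. Near $\pi/2$ its Bethe vector overlaps the positive ground state, so its energy is the ground-state energy. By analyticity this holds for all $\zeta$. At $\zeta=0$, fact (ii) gives $\Phi\ne0$. Hence $(-1)^{\sum y}\Phi(y)$ is positive, up to a constant phase.

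Summing the spin equations gives $\sum_\alpha\theta_1(\Lambda_\alpha)=0$, so $k_j=2\pi(j-\frac{N+1}2)/L$. The determinant in (i) is then proportional to $\prod_{l<l'}\sin[\pi(X_{l'}-X_l)/L]>0$. Moving the up-spin operators to the left produces the sign $(-1)^{\sum y}$. In the Perron–Frobenius basis, the resulting vector $\Psi_0$ is thus positive on configurations without double occupancy and zero on the others.

Now follow the parameters $(tg,tb,td)$ for $0\le t\le1$. By Lemmas 1 and 2, the regular solutions form a compact set on which the implicit function theorem applies. Our solution therefore continues analytically to $t=1$. Since $\Psi_0\ne0$, the vector $\Psi_t$ vanishes for at most finitely many $t$. By continuity of the spectrum, its energy is an eigenvalue for every $t>0$.

Finally let $b=d=0$. As $t\to0$ the double occupancy of the normalized positive ground state tends to zero, so this state overlaps $\Psi_t$ for small $t$. The two energies agree there, and by analyticity they agree at $t=1$. ∎

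This proves (6). To evaluate the energies we need integrals of $w$. The next identity is a real-variable form of the antisymmetry argument used with nonlinear integral equations [15]. Write $[f]=f(\infty)-f(-\infty)$ and $u=\tanh(\pi\lambda/2)$.

**Lemma 4.** *Let $\gamma$ be a smooth function of $u\in[-1,1]$, with norms taken in that variable. Then $|\int\gamma rw\,d\lambda|\le C\|\gamma\|_{C^1}$, and*

$$\int\gamma rw\,d\lambda=\frac{[\gamma]}{24}-\frac{[\gamma w^2]}4+O\Big(\frac{{\rm Var}\,\gamma}{\ln L}\Big)+O_g\big(\|\gamma\|_{C^2}L^{-1/3}\big). \tag{11}$$

*Proof.* Insert $r=Z'+R'*w$ and integrate over $[-T,T]$, with $T\to\infty$. The function $w^2$ is continuous and $wZ'=-(w^2)'/2$. So the $Z'$ term gives $-\frac12[\gamma w^2]+\frac12\int\gamma'w^2$.

The other term is a double integral with kernel $R'(x-y)$. The part with $|y|>T$ tends to $\frac14[\gamma w^2]$, because $\int_0^\infty R=\frac14$. In the part with $|y|<T$ we antisymmetrize in $x$ and $y$. The result is the exact identity

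$$\int\gamma rw=-\frac{[\gamma w^2]}4+\int\gamma'\Big(\frac{w^2}2+B\Big),\qquad B(t)=\iint_{y<t<x}R'(x-y)w(x)w(y)\,dx\,dy .$$

Since $w$ and $B$ are bounded, the first claim follows.

Let $\ell=(\ln L)/2\pi$. On $|\lambda|\le2\ell$ we have $r\gtrsim L^{1/2}$. By Lemma 1 this interval lies inside $[\Lambda_1,\Lambda_M]$, where $Z'\ge r/9$ and $|Z''|\le Cr$. There $w$ and $w^2-\frac1{12}$ are periodic functions of $Z$ with mean zero. One integration by parts shows that their integrals over any subinterval are $O_g(\ell L^{-1/2})$.

For $|t|\le\ell$, the part of $B(t)$ with $x>2\ell$ or $y<-2\ell$ is at most $C\int_\ell^\infty R\le C/\ell$. Integrating by parts in $x$ shows that the rest is $O_g(\ell^2L^{-1/2})$. In the same way, $w^2$ may be replaced by $\frac1{12}$ on $|t|\le\ell$. Finally, $\int_{|t|>\ell}|\gamma'|\le C\|\gamma\|_{C^1}L^{-1/2}$. Together these estimates give (11). ∎

The energy involves the spinon velocity $v$, the hole dispersion $\epsilon$, and its curvature:

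$$v=\frac{2I_1(2\pi/U)}{I_0(2\pi/U)},\qquad \epsilon(q)=-2\cos q+4\pi\langle\sin k\;\Xi(g\sin k+g\sin q)\rangle,\qquad \kappa=\frac{\epsilon''(0)}{2\rho(\pi)^2}.$$

Here $I_0,I_1$ are modified Bessel functions, and $\epsilon$ is even. We have $c\le(1+U)v\le C$ and $\kappa\lesssim1$. As $U\to\infty$, $Uv\to2\pi$ and $\kappa\to4\pi^2$.

**Lemma 5.** *There is a smooth function $e(\nu)$, depending only on $U$, with $e''(\nu)=\kappa\nu/2+O_g(\nu^2)$, such that*

$$\mathcal E_{b,d}=Le\Big(\frac hL\Big)+\frac{\kappa h}{L^2}\Big(\tau^2-\frac1{12}\Big)+\frac{\pi v}{L}\Big(S^2+d^2-\frac16\Big)+O(\Delta), \tag{12}$$

*where $\tau=b+d/2$ and*

$$\Delta=\frac1L\Big[\frac{v}{\ln L}+e^{Cg}\,\delta\,(g+\delta)\Big].$$

*Proof.* By Lemma 2, the inverse of the function $Y/L$ has its first four derivatives $O_g(1)$. The periodic trapezoid rule then improves the error in (10) to $O_g(L^{-3}\|F\|_{C^4})$.

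Write the hole momenta as $k_{N+a}=\pi+q_a$. Apply the improved rule to $\cos k$, integrate by parts, and apply it again to the sum in (9). This gives

$$\mathcal E=Le_0+\sum_{a=1}^h\epsilon(q_a)+\mathcal E_s+O_g(L^{-3}),$$

with $e_0=-4\pi\langle\sin k\,\Xi(g\sin k-g\sin k')\rangle_{k,k'}$ and $\mathcal E_s=-4\pi\langle\sin k\,(s*w)(g\sin k)\rangle$.

Consider $\mathcal E_s$ first. Put

$$\chi_u(x)=\frac{s(\lambda-x)}{s(\lambda)}=\frac1{\cosh(\pi x/2)-u\sinh(\pi x/2)} .$$

Then

$$\mathcal E_s=-\frac{4\pi}L\int\gamma rw,\qquad \gamma=\frac{\langle\sin k\,\chi_u(g\sin k)\rangle}{L^{-1}\sum_{j\le N}\chi_u(x_j)} .$$

The numerator is $O_g(g)$ in $C^2$. Let $\gamma_0$ be the same ratio with denominator $\langle\chi_u(g\sin k)\rangle$. By (10), $\|\gamma-\gamma_0\|_{C^2}\lesssim g\delta$.

The derivative $\partial_u\gamma_0$ is a weighted covariance of $\sin k$ and $\partial_u\ln\chi_u(g\sin k)$. Both increase with $\sin k$, so $\gamma_0$ increases, from $-v/2$ to $v/2$. In particular ${\rm Var}\,\gamma_0=v$. Using $w(\pm\infty)=d\mp S$ in (11) now gives the third term of (12). The error $O_g(gL^{-1/3})$ from (11) is $O(v/\ln L)$ by (3).

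For the holes, apply the first part of Lemma 4 to $\gamma=\chi_u(x)/\sum_j\chi_u(x_j)$. It gives $(s*w)(x)=O_g(1/L)$ for $|x|\le g$. With $\varrho(q)=\int_0^q\rho(\pi+q')dq'$, Eqs. (5) and (9) become

$$\varrho(q_a)+\frac1L\sum_{a'}\Xi(g\sin q_a-g\sin q_{a'})=\xi_a+O_g(L^{-2}),\qquad \xi_a=\frac{a-\frac{h+1}2+\tau}{L}. \tag{13}$$

We compare this system with the continuum equation

$$\varrho(f(\xi))+\int_{\mu-\nu/2}^{\mu+\nu/2}\Xi\big(g\sin f(\xi)-g\sin f(\xi')\big)\,d\xi'=\xi .$$

The function $\Xi$ is holomorphic in a strip, and $\varrho'\gtrsim1$ on the real axis. Hence $\varrho^{-1}$ is holomorphic on a disc of radius $\gtrsim1$, with derivative $O_g(1)$. For complex $|\nu|,|\mu|<r_1$ and $|\xi|<2r_1$, applying $\varrho^{-1}$ gives a fixed-point equation on holomorphic functions of size $O_g(r_1)$. Its Lipschitz constant is $O_g(r_1)$, so it is a contraction for $r_1=e^{-C(1+g)}$.

The solution is holomorphic in $(\xi,\nu,\mu)$, and Cauchy's estimates bound its derivatives by $O_g(1)$. It equals $\xi/\rho(\pi)$ up to terms of second order. Therefore

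$$G(\nu,\mu):=\int_{-1/2}^{1/2}\epsilon\big(f(\mu+\nu z)\big)dz=\epsilon(0)+\kappa\Big(\mu^2+\frac{\nu^2}{12}\Big)+O_g\big((|\nu|+|\mu|)^3\big).$$

By reflection $G$ is even in $\mu$. So $G(\nu,\mu)-G(\nu,0)=\mu^2[\kappa+O_g(|\nu|+|\mu|)]$.

Set $\nu=h/L$ and $\mu=\tau/L$. By the midpoint rule, the numbers $f(\xi_a)$ also satisfy (13). Subtracting the two systems and using $\varrho'\gtrsim1$ gives

$$\max_a|q_a-f(\xi_a)|\lesssim L^{-2}+\delta\max_a|q_a-f(\xi_a)| ,$$

so $q_a-f(\xi_a)=O_g(L^{-2})$. On the relevant range, $\epsilon'=O_g(\delta)$ and $(\epsilon\circ f)''=2\kappa+O_g(\delta)$. A second use of the midpoint rule gives

$$\sum_a\epsilon(q_a)=hG(\nu,\mu)-\frac{\kappa h}{12L^2}+O_g(\delta^2/L).$$

Taking $e(\nu)=e_0+\nu G(\nu,0)$ completes the proof. ∎

We can now state the main result.

**Theorem.** *There are absolute constants $C_0,C$ with the following property. Let $U>0$, let $N=L-h$ be odd with $h\ge1$, and let $h/L\le e^{-C_0(1+4/U)}$. Let $h'\in\{h-1,h+1\}$ be such that $4$ divides $L-h'$. Then*

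$$-\frac{\pi v}{L}+\frac{3\kappa h}{8L^2}-C\Delta\;\le\;U^*(N)\;\le\;-\frac{\pi v}{2L}+\frac{\kappa(2h+h')}{4L^2}+C\Delta . \tag{14}$$

*Proof.* After enlarging $C_0$, condition (3) holds for $N$ and $N\pm1$. The second difference of $Le(h/L)$ is $\kappa h/2L^2+O_g(\delta^2/L)$. The terms of (12) with $-\frac1{12}$ and $-\frac16$ cancel in (1).

For the upper bound, use the right side of (6) at $N\pm1$ and the left side at $N$. The even sectors have $S=d=0$, with $\tau=\frac12$ for $h'$ holes and $\tau=0$ in the other one. The odd sector has $S=\frac12$ and $d=\tau=0$.

For the lower bound, reverse these choices. The even sectors then have $S=d=\tau=0$, and the odd sector has $S=d=\frac12$ and $\tau^2=\frac1{16}$. Substitution in (12) gives (14). ∎

Since $v\ge c/(1+U)$, the spin term dominates the upper bound at low doping. There is thus an absolute $C_1$ such that, for odd $N$,

$$U^*(N)<0\qquad\text{whenever}\qquad 0<\frac hL\le\frac{e^{-C_1(1+4/U)}}{1+U}. \tag{15}$$

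For every repulsion, binding therefore extends into the metal, up to a hole density that does not depend on $L$. For $h=1$, condition (15) includes the whole range $C/\ln L\le U\le cL$, for $L=4n$ and $L=4n+2$ alike.

At fixed $U$ and odd $N$, as $L\to\infty$ with $h/L\to0$,

$$-\pi v\le\liminf LU^*\le\limsup LU^*\le-\pi v/2 .$$

The binding energy is thus of exact order $1/L$, and the factor $(\ln L)^{1/2}$ conjectured in Ref. [5] is absent.

The theorem also shows where strong repulsion destroys binding. Fix $\eta>0$, and take $1/U$ and $h/L$ sufficiently small. Inserting the limits of $Uv$ and $\kappa$ in (14) gives

$$U^*<0\ \text{ if }\ U(2h+h')\le(1-\eta)L,\qquad U^*>0\ \text{ if }\ Uh\ge(\tfrac43+\eta)L .$$

For long half-filled rings with $L=4n$, binding persists to $U\approx L/2$ and is lost beyond $U\approx4L/3$. This is a finite-$U$ form, for rings, of the result of Ref. [7]. Since $U^*=0$ at $U=0$ for these rings, it also proves on all long ones that $U^*$ is non-monotonic in $U$, as Ref. [2] observed on eight sites.

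Physically, an odd ring must carry a spinon, at a cost of order $v/L$. Two odd rings can remove both spinons by exchanging an electron, at a cost of order $h/L^2$ in hole kinetic energy. Equation (14) controls both costs.

In summary, the sign and order of magnitude of the pair-binding energy of lightly doped Hubbard rings are now established far beyond the coupling range of the two-loop RG. Several questions remain open:

1. The factor of two in (14) comes from the lower bound in (6). Removing it requires identifying the ground state in the odd sector.
2. We have not evaluated the absolute constants, and $U<C/\ln L$ is not covered. The theorem therefore does not certify numbers for the small rings of Ref. [2].
3. The proof uses integrability. It does not treat neighbor repulsion, reduced umklapp scattering, or the fullerenes, although (14) offers a test for approximate methods aimed at those problems.

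## References

[1] S. Chakravarty, M. P. Gelfand and S. Kivelson, Science **254**, 970 (1991); G. Baskaran and E. Tosatti, Curr. Sci. **61**, 33 (1991).

[2] T. Tokuyasu, M. Kamal and G. Murthy, Phys. Rev. Lett. **71**, 4202 (1993).

[3] N. Berdenis and G. Murthy, arXiv:cond-mat/9411049; F. Lin *et al.*, arXiv:cond-mat/0411422; R. Rausch and C. Karrasch, arXiv:2505.21455.

[4] R. M. Fye, M. J. Martins and R. T. Scalettar, Phys. Rev. B **42**, 6809 (1990).

[5] S. Chakravarty and S. A. Kivelson, Phys. Rev. B **64**, 064511 (2001), Eqs. (4) and (5).

[6] L. Amico, A. Mastellone and A. Osterloh, arXiv:cond-mat/0509554.

[7] S. Chakravarty, L. Chayes and S. A. Kivelson, Lett. Math. Phys. **23**, 265 (1991).

[8] F. Woynarovich and H.-P. Eckle, J. Phys. A **20**, L443 (1987); F. Woynarovich, J. Phys. A **22**, 4243 (1989).

[9] C. N. Yang and C. P. Yang, Phys. Rev. **150**, 321 (1966).

[10] E. H. Lieb and F. Y. Wu, Physica A **321**, 1 (2003); P. S. Goldbaum, Commun. Math. Phys. **258**, 317 (2005).

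[11] K. K. Kozlowski, Commun. Math. Phys. **357**, 1009 (2018); H. Duminil-Copin *et al.*, Commun. Math. Phys. **395**, 1383 (2022).

[12] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968); B. S. Shastry and B. Sutherland, Phys. Rev. Lett. **65**, 243 (1990); F. H. L. Essler *et al.*, *The One-Dimensional Hubbard Model* (Cambridge, 2005), Ch. 3.

[13] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[14] M. Gaudin, B. M. McCoy and T. T. Wu, Phys. Rev. D **23**, 417 (1981); V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982).

[15] A. Klümper, M. T. Batchelor and P. A. Pearce, J. Phys. A **24**, 3111 (1991); C. Destri and H. J. de Vega, Nucl. Phys. B **438**, 413 (1995).
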